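\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Tensor products of basic representations]{On tensor products of basic
representations of classical quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\tilde e}
\newcommand{\f}{\tilde f}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\roof}{\operatorname{roof}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\bc}{\mathbf c}
\newcommand{\lp}{\mathsf p}
\newcommand{\lm}{\mathsf m}
\newcommand{\lt}{\mathsf q}

\begin{document}

\begin{abstract}
Let $\mathfrak g$ be of type $A^{(1)}_{e-1}$, $C^{(1)}_n$, $D^{(1)}_n$,
$A^{(2)}_{2n-1}$, $A^{(2)}_{2n}$ or $D^{(2)}_{n+1}$, and realize its level one
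crystals by partitions or Young walls. We give a non-recursive criterion for an
element of $B(\Lambda^{(1)})\otimes\cdots\otimes B(\Lambda^{(r)})$ to lie in the
component $B(\Lambda^{(1)}+\cdots+\Lambda^{(r)})$. It holds for any number of
level one weights, taken in any order. It also describes the Demazure and
opposite Demazure crystals of this component. This extends a theorem of Ariki,
Kreiman and Tsuchioka on
$B(\Lambda_0)^{\otimes d_1}\otimes B(\Lambda_m)^{\otimes d_2}$ in type
$A^{(1)}_{e-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be an affine Kac-Moody algebra with Weyl group $W$. Let
$\Lambda^{(1)},\dots,\Lambda^{(r)}$ be dominant weights of level one, with sum
$\Lambda$. The product of the highest weight elements generates a component
$$
B(\Lambda)\subset B(\Lambda^{(1)})\otimes\cdots\otimes B(\Lambda^{(r)}).
$$
In type $A^{(1)}_{e-1}$ its elements are the Kleshchev multipartitions, which
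label the simple modules of cyclotomic Hecke algebras \cite{A}. In types
$A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$ they label the simple supermodules of
cyclotomic Hecke-Clifford superalgebras \cite{BK}, \cite{T}. Each factor has a
model by partitions or by Kang's Young walls. The problem is to recognize the
elements of $B(\Lambda)$ in these models without applying Kashiwara operators.

Ariki, Kreiman and Tsuchioka solved it in type $A^{(1)}_{e-1}$ for the sequences
$(\Lambda_0,\dots,\Lambda_0,\Lambda_m,\dots,\Lambda_m)$
\cite[Theorem 9.5, Corollary 9.6]{AKT}. They attach two $e$-cores, the roof and
the base, to an $e$-restricted partition, and they compare these cores for
adjacent factors. For other sequences adjacent factors do not suffice; see
Example \ref{ex A}. In the same type, Jacon and Lecouvey reduced the problem to
FLOTW multipartitions by composing crystal isomorphisms \cite{JL1}, and Jacon
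found a simpler recursion \cite{J}. For $e=2$, Allen, Isaac, Moscariello, Muth,
Uwase and Walton recently gave a direct test for all sequences \cite{AIM}. In
general type, \cite{JL2} reduces the computation of Demazure crystals to keys and
combinatorial $R$-matrices for the fundamental weights, and asks for a
description of these in the other affine types. We know of no analogue of the
theorem of \cite{AKT} for Young walls.

The first aim of this paper is to solve the problem, for every sequence of level
one weights, in the six families
$$
A^{(1)}_{e-1},\quad C^{(1)}_n,\quad D^{(1)}_n,\quad A^{(2)}_{2n-1},\quad
A^{(2)}_{2n},\quad D^{(2)}_{n+1}.
$$
These include all simply-laced and all twisted classical types. Each $z\in W$
determines an extremal wall in each factor, which is read from an abacus. It is
an $e$-core in type $A^{(1)}_{e-1}$ and a bar core in type $A^{(2)}_{2n}$.
Theorem \ref{main} says that a tuple of walls lies in $B(\Lambda)$ exactly when
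its rows can be copied, one after another, from the extremal walls of an
increasing chain in the Bruhat order. In types $A^{(1)}_{e-1}$ and $C^{(1)}_n$
this is the whole statement. In the other four types there is one further local
rule, which lets the chain jump over rows ending at a short or forked end of the
Dynkin diagram. We call such a chain a {\bf scaffold}.

The second aim is to describe the Demazure crystals $B_x(\Lambda)$ and
$B^y(\Lambda)$, which \cite{AKT} treats in type $A^{(1)}_{e-1}$ at level one.
They consist of the tuples having a scaffold below $x$ and above $y$,
respectively.

The use of a Bruhat chain comes from the defining chains of Lakshmibai-Seshadri
and Littelmann \cite[Theorem 10.1]{L}, on which \cite{AKT} rests. A defining
chain lifts the directions of the Lakshmibai-Seshadri paths of the factors, and
these paths must first be computed. A scaffold refers only to the rows of the
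given walls.

We point out two limits of the result. Like Littelmann's theorem, it asserts the
existence of a chain in an explicit finite set; we do not extend the up and down
algorithms of \cite{AKT}. Also, we do not treat type $B^{(1)}_n$ or the
exceptional types. The obstacle in type $B^{(1)}_n$ is noted after Lemma
\ref{bridge lemma}.

\section{Preliminaries}

For a node $i$ and $z\in W$, let $z^-$ and $z^+$ be the smaller and the larger of
$z$ and $s_iz$ in the Bruhat order. The lifting property
\cite[Proposition 2.2.7]{BB} gives
\begin{equation}\label{lifting}
z\le z'\quad\Longrightarrow\quad z^-\le z'^-\ \text{ and }\ z^+\le z'^+.
\end{equation}

We first describe a colored graph $V$, whose vertices we call {\bf letters}. It
is a component of the affinized vector crystal.

We call $A^{(1)}_{e-1}$ $(e\ge2)$ and $C^{(1)}_n$ $(n\ge2)$ the {\bf partition
types}. Here $V=\Z$. The arrow $j\to j+1$ has color $j\bmod e$ in the first case.
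In the second it has the color $i\in\{0,\dots,n\}$ with $j\equiv\pm i\pmod{2n}$.

The other four are the {\bf wall types}. We number the nodes $0,\dots,n$ so that
the ends of the Dynkin diagram are as follows.
\begin{center}
\begin{tabular}{c|cccc}
&$A^{(2)}_{2n}$, $n\ge1$&$D^{(2)}_{n+1}$, $n\ge2$&$A^{(2)}_{2n-1}$, $n\ge3$
&$D^{(1)}_n$, $n\ge4$\\ \hline
end $0$&long&short&long&forked\\
end $n$&short&short&forked&forked
\end{tabular}
\end{center}
There are letters $a_t$ and $\bar a_t$, for $1\le a\le n$ and $t\in\Z$. For
$a<n$ there are arrows $a_t\to(a+1)_t$ and $\overline{a+1}_t\to\bar a_t$ of color
$a$. The remaining arrows are below; a short end brings additional {\bf zero
letters}.
\begin{center}
\begin{tabular}{c|c|c}
&color $n$&color $0$\\ \hline
long&&$\bar1_t\to1_{t+1}$\\
short&$n_t\to0_t\to\bar n_t$&$\bar1_t\to0_{t+1/2}\to1_{t+1}$\\
forked&$(n-1)_t\to\bar n_t$, \ $n_t\to\overline{n-1}_t$
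&$\bar2_t\to1_{t+1}$, \ $\bar1_t\to2_{t+1}$
\end{tabular}
\end{center}

In all types, an arrow of color $i$ lowers the weight by $\alpha_i$ and raises
the {\bf height} by $1$. We write $v<v'$ if $v$ has smaller height than $v'$, and
$v\le v'$ if $v<v'$ or $v=v'$. Distinct letters of equal height occur only at a
forked end, as $\{n_t,\bar n_t\}$ or $\{\bar1_t,1_{t+1}\}$. A {\bf center} is such
a pair, or a zero letter.

To a level one weight $\Lambda_\gamma$ we attach a {\bf ground state}
$(g_k)_{k\ge1}$ with
$$
\varphi_i(g_1)=\delta_{i\gamma},\qquad \varphi_i(g_{k+1})=\epsilon_i(g_k)
\qquad\text{for all $i$ and $k$.}
$$
In the partition types, $\gamma$ is any node and $g_k=\gamma-k+1$. In the wall
types, $\gamma$ is a short end node or a leaf of a fork, and all $g_k$ lie in one
center $G$ at that end. We take $G=\{0_0\}$ or $\{n_0,\bar n_0\}$ at end $n$, and
$G=\{0_{1/2}\}$ or $\{\bar1_0,1_1\}$ at end $0$. If $G$ is a pair, the $g_k$
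alternate between its two letters.

\begin{defn}
A {\bf wall} for $\Lambda_\gamma$ is a sequence of letters $(c_k)_{k\ge1}$ such
that $c_k=g_k$ for large $k$, and $c_k\not\le c_{k+1}$ unless $c_k=c_{k+1}$ is a
zero letter. We call $c_k$ the letter in {\bf row} $k$.
\end{defn}

In the partition types a wall is a partition, through $c_k=g_k+\lambda_k$. In
the wall types it is a proper Young wall, and $c_k$ records its $k$th column.

The {\bf reading order} of a tensor product of walls
$b^{(1)}\otimes\cdots\otimes b^{(r)}$ lists the rows $1,2,\dots$ of $b^{(r)}$,
then those of $b^{(r-1)}$, and so on. In any word of letters, replace each $c$ by
$A^{\varphi_i(c)}R^{\epsilon_i(c)}$ and cancel adjacent pairs $RA$ repeatedly.
Far down a wall, the $R$'s of $g_k$ cancel the $A$'s of $g_{k+1}$. What remains
is $A^{\varphi_i}R^{\epsilon_i}$. The operator $\f_i$ acts on the letter carrying
the last remaining $A$, and $\e_i$ on the letter carrying the first remaining
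$R$. We use the following known result.

\begin{thm}[\cite{MM}, \cite{P}, \cite{KMPY}, \cite{Ka}]
These operators send walls to walls or to $0$. The connected component of the
ground state is isomorphic to $B(\Lambda_\gamma)$.
\end{thm}

We group the $i$-arrows of $V$ into {\bf $i$-sites}. If $i$ is not a leaf of a
fork, the $i$-sites are the $i$-strings with two or three letters. If $i$ and
$i'$ are the leaves of a fork, the $i$-sites are the {\bf diamonds}
$\{\lp,\lm,\lm',\lt\}$ around the centers $\{\lm,\lm'\}$ at that fork, labelled so
that
\begin{equation}\label{diamond}
\lp\xrightarrow{i}\lm,\quad \lm'\xrightarrow{i}\lt,\qquad
\lp\xrightarrow{i'}\lm',\quad \lm\xrightarrow{i'}\lt.
\end{equation}
A site consists of all the letters in some interval of heights. Hence the letters
of a wall in a given site occupy consecutive rows. We call them the {\bf word} of
the wall in that site.

\section{Weyl group action}

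Fix a level one weight $\Lambda_\gamma$. The group $W$ acts on the set $V^\times$
of nonzero letters, with $s_i$ exchanging the ends of each $i$-string, and
$\wt(zv)=z\wt(v)$. For $z\in W$, put
$$
J(z)=z\{v\in V^\times\mid v\le g_1\}.
$$
This is an abacus model for $W\Lambda_\gamma$; compare \cite{HJ}. In the wall
types,
$$
J(z)=\{a_t\mid t\le\mu_a\}\cup\{\bar a_t\mid t\le-\mu_a\}
$$
for a vector $\mu=\mu(z)$. It lies in $\Z^n$ if $G$ is at end $0$, and in
$(\Z+\frac12)^n$ if $G$ is at end $n$. Indeed, this is clear for $z=1$, and $s_a$
exchanges $\mu_a$ and $\mu_{a+1}$ for $0<a<n$. Further, $s_n$ acts by
$\mu_n\mapsto-\mu_n$ and $s_0$ by $\mu_1\mapsto1-\mu_1$, except that at a forked
end they act by $(\mu_{n-1},\mu_n)\mapsto(-\mu_n,-\mu_{n-1})$ and
$(\mu_1,\mu_2)\mapsto(1-\mu_2,1-\mu_1)$. In particular,
\begin{equation}\label{opposite}
\text{$a_t$ and $\bar a_{t'}$ do not both lie in $J(z)$ if $t+t'\ge1$.}
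\end{equation}

\begin{defn}
The {\bf extremal wall} $Y(z)=(E_k(z))_{k\ge1}$ is defined as follows. In the
partition types, it lists $J(z)$ in decreasing order. In the wall types, it lists
in decreasing order the letters of $J(z)$ above $G$, say $l(z)$ in number, and
$E_k(z)=g_k$ for $k>l(z)$.
\end{defn}

\begin{lemma}\label{sign}
\begin{itemize}
\item[(1)] Let $v\in J(z)$ and $s_iv\notin J(z)$. Then $z=z^-$ if $v<s_iv$, and
$z=z^+$ if $v>s_iv$.
\item[(2)] If $z\le z'$, then for each letter $c$, the set $J(z')$ has at least
as many letters $\ge c$ as $J(z)$. Hence $E_k(z)\le E_k(z')$ for all $k$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\beta$ be a positive real root with $s_\beta z>z$, so that $z^{-1}\beta$ is
positive. If $v<s_\beta v$, then $\wt(v)-\wt(s_\beta v)$ is a positive multiple
of $\beta$, and so $z^{-1}v<z^{-1}s_\beta v$. As $J(1)$ is closed downwards,
$s_\beta v\in J(z)$ implies $v\in J(z)$. Thus $J(s_\beta z)$ arises from $J(z)$
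by replacing finitely many letters with higher ones. Both claims follow.
\end{proof}

\begin{lemma}\label{sites}
\begin{itemize}
\item[(1)] If $G$ is a pair, then $J(z)\cap G=\{g_{l(z)+1}\}$.
\item[(2)] Each $i$-site occupies the same rows in $Y(z^-)$ and $Y(z^+)$, and the
two walls agree in the other rows.
\item[(3)] In each $i$-site, the word of $Y(z^-)$ has $\epsilon_i=0$, and
$\f_i^{\max}$ takes it to the word of $Y(z^+)$. In a site containing $G$, it has
$\varphi_i\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $G$ lies in a diamond \eqref{diamond}. By the description through
$\mu$, the set $J(z)$ contains exactly one of $\lp,\lt$ and exactly one of
$\lm,\lm'$. Now $s_i$ fixes $\{\lm,\lp\}$ and $\{\lt,\lm'\}$, and it exchanges
$\{\lm',\lp\}$ with $\{\lt,\lm\}$. So it changes $J(z)\cap G$ exactly when it
changes $l(z)$ by one. The other simple reflections change neither. This proves
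(1) by induction on the length of $z$. The corresponding words are
$$
(\lm,\lm',\lm,\dots),\quad(\lt,\lm',\lm,\dots),\qquad
(\lm',\lm,\lm',\dots),\quad(\lt,\lm,\lm',\dots),
$$
and (3) holds for them by Lemma \ref{sign}(1). If $G$ is the zero letter of a
string $v\to0\to s_iv$, then $J(z)$ contains exactly one of $v,s_iv$. The words
are $(0,0,\dots)$ and $(s_iv,0,\dots)$, and (3) holds again.

Part (2) holds because $s_i$ preserves each site and fixes all other letters. In
a site not containing $G$, \eqref{opposite} shows that a nonempty word of $Y(z)$
is a single nonzero letter, a full two-letter string $(s_iv,v)$, or one of
$(\lm',\lp)$ and $(\lt,\lm)$. In each case (3) follows from Lemma \ref{sign}(1).
\end{proof}

Thus $Y(z)$ is the element of weight $z\Lambda_\gamma$ in $B(\Lambda_\gamma)$.
The next lemma is needed only once.

\begin{lemma}\label{parity}
In type $D^{(1)}_n$, let $N_t(z)$ be the number of letters of $J(z)$ with
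subscript at least $t$. Suppose that $t\ge1$, that $z\le z'$, and that $J(z')$
has $n$ letters with subscript $t$. Then $N_t(z')\ne N_t(z)+1$.
\end{lemma}
\begin{proof}
The function $N_t$ counts the letters $\ge1_t$, so it is monotone by Lemma
\ref{sign}(2). Suppose that $N_t(z')=N_t(z)+1$. In a saturated chain from $z$ to
$z'$, let $w<w'=s_\beta w$ be the step where $N_t$ increases. Then
$N_t(w')=N_t(z')$ and $N_{t+1}(w')\le N_{t+1}(z')$. So $J(w')$ also has $n$
letters with subscript $t$. That is, $\mu=\mu(w')$ has $|\mu_a|\ge t$ for all
$a$. Write $\mu_{\bar a}=-\mu_a$.

The reflection $s_\beta$ exchanges $\rho_{s-k}$ with $\sigma_s$ and
$\bar\sigma_{s-k}$ with $\bar\rho_s$, for all $s\in\Z$. Here $k\ge0$, and
$\rho,\sigma\in\{1,\dots,n,\bar1,\dots,\bar n\}$ with $\rho\ne\sigma,\bar\sigma$.
The increase of $N_t$ is the number of these pairs with $t\le s<t+k$ such that
only the second letter lies in $J(w')$. By symmetry, we may assume that
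$(\rho_{s-k},\sigma_s)$ is such a pair. Then $\mu_\rho<s-k<t$ and
$t\le s\le\mu_\sigma$. Hence $\mu_\rho\le-t$ and $\mu_\sigma-\mu_\rho\ge k+1$.

Put $s'=\min(t+k-1,\lfloor-\mu_\rho\rfloor)$. Then $t\le s'<t+k$,
$s'\le-\mu_\rho$ and $s'-k>-\mu_\sigma$. So $(\bar\sigma_{s'-k},\bar\rho_{s'})$
is a second such pair, a contradiction.
\end{proof}

\section{Scaffolds}

Let $T$ be a center above $G$. Let $1\le d\le n$, with $d<n$ in type $D^{(1)}_n$.
The {\bf window} $I_d$ consists of the $2d$ nonzero letters nearest to $T$ in
height. Thus, for the appropriate $t$,
$$
I_d=\{a_t,\bar a_t\mid a>n-d\}\quad\text{or}\quad
I_d=\{\bar a_t,a_{t+1}\mid a\le d\},
$$
according as $T$ is at end $n$ or at end $0$. By \eqref{opposite}, $J(z)$ has at
most $d$ letters in $I_d$, one for each $a$. If it has $d$, we say that $z$
{\bf fills} $I_d$. These letters occupy consecutive rows of $Y(z)$, and $u_d(z)$
denotes the first of them.

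\begin{defn}\label{bridge}
An element $z\in W$ {\bf supports} the letter $c_k$ in row $k$ if $E_k(z)=c_k$.

A pair $z\le z'$ is a {\bf bridge} for the letters $c_k,\dots,c_l$ in rows
$k,\dots,l$, where $k\le l$, if these letters lie in a center $T$ above $G$ and
the following hold.
\begin{itemize}
\item[(B1)] The rows $h$ with $E_h(z)$ below $T$ and $E_h(z')$ above $T$ are
exactly $k,\dots,l$.
\item[(B2)] Both $z$ and $z'$ fill some window $I_d$ of $T$, with
$u_d(z')=u_d(z)$ if $T$ is a zero letter, and $u_d(z')\le u_d(z)+1$ if $T$ is a
pair.
\item[(B3)] If $T$ is a pair, the sequence $E_{k-1}(z),c_k,\dots,c_l,E_{l+1}(z')$
alternates between its two letters.
\end{itemize}
\end{defn}

There are no bridges in the partition types.

\begin{defn}
Let $b$ be a tensor product of walls. A {\bf scaffold} of $b$ divides the rows of
each factor into intervals, called {\bf blocks}. Each block is either a single
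row, given with an element which supports it, or an interval given with a bridge.
We require that all these elements of $W$, listed in reading order, form a
weakly increasing chain which is bounded above. In each factor, $E_k$ is taken
for the weight of that factor.
\end{defn}

The same definition applies to any word placed in consecutive rows. Bruhat
intervals are finite, so a scaffold has finitely many distinct elements. It
{\bf lies in} $[y,x]$ if all its elements do. Below, statements about row $k-1$
are void when $k=1$.

\begin{lemma}\label{sandwich}
Consider a scaffold of a wall $(c_k)$.
\begin{itemize}
\item[(1)] If $z$ belongs to a block before that of row $k$, then
$E_k(z)\le c_k$. If it belongs to a later block, then $E_k(z)\ge c_k$.
\item[(2)] If row $k$ is in a bridge over a pair $T$, then
$c_{k-1},c_{k+1}\in T$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma \ref{sign}(2). For (2), let $z\le z'$ be a bridge on
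rows $k,\dots,l$. By (1), $c_{k-1}\le E_{k-1}(z)\in T$. As heights decrease
weakly along a wall, $c_{k-1}\in T$. Likewise $c_{l+1}\in T$.
\end{proof}

\section{A property of scaffolds}

In this section we fix a node $i$, a tensor product of walls $b$, and a scaffold
of $b$. A {\bf segment} is the word $\bc$ formed by some consecutive blocks. Let
$y$ and $x$ be the least and the greatest element attached to these blocks. Put
$$
x^*=\begin{cases}x&(\epsilon_i(\bc)>0),\\ x^+&(\epsilon_i(\bc)=0),\end{cases}
\qquad
y^*=\begin{cases}y&(\varphi_i(\bc)>0),\\ y^-&(\varphi_i(\bc)=0).\end{cases}
$$

\begin{defn}
The segment $\bc$ is {\bf stable} if the following hold.
\begin{itemize}
\item[(F1)] If $\varphi_i(\bc)=0$, then $\bc$ has a scaffold in $[y^+,x^*]$.
\item[(F2)] If $\varphi_i(\bc)>0$, then $\f_i\bc$ has a scaffold in $[y,x^*]$.
\item[(E1)] If $\epsilon_i(\bc)=0$, then $\bc$ has a scaffold in $[y^*,x^-]$.
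\item[(E2)] If $\epsilon_i(\bc)>0$, then $\e_i\bc$ has a scaffold in $[y^*,x]$.
\end{itemize}
\end{defn}

Our goal is to show that $b$ is stable. Note that (F1) is automatic if $y=y^+$.

Reverse at once the arrows of $V$, the order of the rows and the Bruhat order.
This turns (F1) and (F2) into (E1) and (E2). It preserves \eqref{lifting}, Lemmas
\ref{sign} and \ref{sandwich}, the definition of a bridge, and the list of words
of $Y(z)$ in sites not containing $G$. So, except in Lemma \ref{easy}, we prove
only (F1) and (F2). The proofs of (E1) and (E2) are their mirror images.

\begin{lemma}\label{concat}
If $\bc$ and $\bc'$ are consecutive stable segments, then $\bc\bc'$ is stable.
\end{lemma}
\begin{proof}
If $\varphi_i(\bc')>\epsilon_i(\bc)$, then $\f_i$ acts on $\bc'$ and
$\epsilon_i(\bc\bc')=\epsilon_i(\bc')$. We apply (F2) to $\bc'$ and keep the
scaffold of $\bc$.

Otherwise $\varphi_i(\bc\bc')=\varphi_i(\bc)$, and we apply (F1) or (F2) to
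$\bc$. If $\epsilon_i(\bc)>0$, we keep the scaffold of $\bc'$. If
$\epsilon_i(\bc)=0$, then $\varphi_i(\bc')=0$ and
$\epsilon_i(\bc\bc')=\epsilon_i(\bc')$. We apply (F1) to $\bc'$, and the two new
scaffolds fit together by \eqref{lifting}.
\end{proof}

We define the {\bf tail} of a factor $(c_k)$. If $G$ lies in an $i$-site, the
tail is the word in that site. Otherwise, and in the partition types, it consists
of the rows $h\ge k$, where $k$ is chosen so that $\varphi_i(g_k)=0$, these rows
are supported by one element $z$ of the scaffold, and $c_h=g_h=E_h(s_iz)$ for
$h\ge k$.

A row $k$ outside the tail is {\bf free} if it is supported by $z$, the
$i$-string of $c_k$ has two letters, and $s_ic_k\notin J(z)$.

\begin{lemma}\label{easy}
Tails, free rows, and supported rows outside all $i$-sites are stable.
\end{lemma}
\begin{proof}
Suppose first that $\bc$ is a tail in a site containing $G$. Let $z$ support its
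first row $k$. Then $E_h(z)=g_h=c_h$ for $h>k$, and $E_{k-1}(z)\ge c_{k-1}$ is
above the site. So $\bc$ is the word of $Y(z)$ in this site.

Thus in every case one element $z$ of the scaffold of $\bc$ supports all of
$\bc$. By Lemmas \ref{sign}(1) and \ref{sites}, one of the following holds.
\begin{itemize}
\item $\varphi_i(\bc)=\epsilon_i(\bc)=0$, and both $z^-$ and $z^+$ support $\bc$.
\item $\varphi_i(\bc)=1$, $\epsilon_i(\bc)=0$, $z=z^-$, and $z^+$ supports
$\f_i\bc$.
\item $\varphi_i(\bc)=0$, $\epsilon_i(\bc)=1$, $z=z^+$, and $z^-$ supports
$\e_i\bc$.
\end{itemize}
Each of these implies stability.
\end{proof}

The next three lemmas concern the word of one factor in a site outside its tail.

\begin{lemma}\label{arrow}
The word in a site $v\to v'$ is stable.
\end{lemma}
\begin{proof}
Suppose that the word is $(v)$, in row $k$, supported by $z$. Then
$E_{k-1}(z)\ge c_{k-1}>v'$, so the row is free. Likewise for $(v')$.

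Suppose that the word is $(v',v)$. Then $\varphi_i=\epsilon_i=0$, and $y$
supports $v'$. We may assume $y=y^-$. Then $v\in J(y)$ by Lemma \ref{sign}(1),
and $y^+$ supports both rows.
\end{proof}

\begin{lemma}\label{zero}
The word in a site $v\to0\to v'$ is stable.
\end{lemma}
\begin{proof}
Let it occupy rows $k,\dots,l$. Every element $z$ of its scaffold fills
$I_1=\{v,v'\}$. We have $v\in J(z)$ if $z=z^-$, and $v'\in J(z)$ if $z=z^+$.

If the word begins with $v'$, then $\varphi_i=0$ and $y=y^+$, so we are done. If
it is $(0,\dots,0,v)$, then $\epsilon_i=0$ and $\f_i$ turns $v$ into $0$. The pair
$x<x^+$ is a bridge for this new letter, with $d=1$.

It remains to treat $(0,\dots,0)$. Here $\epsilon_i=1$, and $\f_i$ turns the
first letter into $v'$. The scaffold consists of bridges
$z_1\le z_1'\le\dots\le z_s\le z_s'$. Let $\nu(z)$ be the number of letters of
$J(z)$ above this zero letter. Then
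$$
\nu(z_1)=k-1,\qquad\nu(z_h')=\nu(z_{h+1}),\qquad\nu(z_s')=l.
$$
Lemma \ref{sandwich}(1) gives $E_{k-1}(z_1)>v'$ and $E_{l+1}(z_s')<v$. Hence
$z_1=z_1^-$ and $z_s'=z_s'^+$.

Consider the first element $z$ of the chain with $z=z^+$. It is not some
$z_{h+1}$. For otherwise row $\nu(z_h')+1$ would hold $v$ in $Y(z_h')$ and a
lower letter in $Y(z_{h+1})$, against Lemma \ref{sign}(2). So it is some $z_h'$.

Replace each earlier element $w$ by $w^+$. By \eqref{lifting} the chain is still
increasing. The replacement preserves (B2), since $s_i$ preserves the windows,
and it raises $\nu(w)$ by one. So the equalities between consecutive pairs
persist. Now $z_1^+$ supports $v'$ in row $k$. The pairs are bridges for rows
$k+1,\dots,l$, once we discard a pair which covers no row.
\end{proof}

\begin{lemma}\label{diamond lemma}
The word in a diamond is stable.
\end{lemma}
\begin{proof}
Use the notation \eqref{diamond}, and put $T=\{\lm,\lm'\}$. The word is an
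alternating run in $T$, possibly empty, which may be preceded by $\lt$ and
followed by $\lp$. Call two consecutive rows {\bf locked} if they read
$(\lt,\lm')$, $(\lm,\lm')$ or $(\lm,\lp)$. The locked pairs are disjoint, and they
cover the word except perhaps its first and last rows.

A row $k$ which is not locked is supported by some $z$, by Lemma
\ref{sandwich}(2). We claim that it is free. If $c_k=\lm'$, then
$E_{k-1}(z)\ge c_{k-1}>\lt$, so $\lt\notin J(z)$. If $c_k=\lp$, then
$E_{k-1}(z)\ge c_{k-1}\ge\lm'$, so $\lm\notin J(z)$. The cases $\lm$ and $\lt$ are
symmetric.

By Lemma \ref{concat}, it remains to treat the segment of locked rows, say
$k,\dots,l$. It has $\varphi_i=\epsilon_i=0$. We must find a scaffold in
$[y^+,x^+]$, and we may assume $y=y^-$.

\smallskip
{\it Step 1.}
Let $k',\dots,l'$ be the rows of the segment with letters in $T$. Let
$(\lm_h)_{h\in\Z}$ be the alternating sequence in $T$ with $\lm_k=\lm$. Call $z$
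{\bf aligned} if $E_h(z)=\lm_h$ for some $h$, and write $\kappa(z)$ for this $h$.
Call aligned elements $z\le z'$ {\bf linked} if they satisfy (B2) for some $d$.
For $d=1$ this means $\kappa(z')\le\kappa(z)+1$. A {\bf ladder} is a chain
$z_1\le\dots\le z_s$ of aligned elements, with consecutive ones linked, such that
$$
\kappa(z_1)\in\{k'-1,k'\},\qquad\kappa(z_s)\in\{l',l'+1\}.
$$
The elements attached to rows $k',\dots,l'$ form a ladder, since neighboring
blocks are linked with $d=1$. Conversely, a ladder gives a scaffold of these
rows: the rows $\kappa(z_h)$ are supported, and the others are bridged.

If $c_k=\lt$, then $y=y^-$ forces $Y(y)$ to have the word $(\lt,\lm')$ in rows
$k,k+1$. In this case we add $y$ at the start of the ladder. So $z_1=y$ in all
cases. Moreover $z_1$ fills the diamond $I_2$. Indeed, if $z_1$ supports
$c_k=\lm$, then $\lp\in J(z_1)$ by Lemma \ref{sign}(1); and a bridge over $T$
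always has $d\ge2$.

\smallskip
{\it Step 2.}
Let $z_1,\dots,z_h$ be the longest initial part of the ladder whose elements fill
$I_2$ and satisfy $z=z^-$. We arrange that $h=s$ or $z_{h+1}=z_{h+1}^+$.

Suppose not. Then $Y(z_{h+1})$ has a single letter in the diamond, which is
$\lm'$ by Lemma \ref{sign}(1). So $s_{i'}z_{h+1}<z_{h+1}$, and the links at
$z_{h+1}$ have $d=1$. If $\kappa(z_h)=\kappa(z_{h+1})$, replace $z_{h+1}$ by
$z_h$. Otherwise $\kappa(z_h)=\kappa(z_{h+1})-1$, and $Y(z_h)$ has the word
$(\lm,\lp)$. Then $Y(s_{i'}z_h)$ has the word $(\lt,\lm')$, and
$z_h<s_{i'}z_h\le z_{h+1}$ by Lemma \ref{sign}(1) and \eqref{lifting} for $i'$.
Replace $z_{h+1}$ by $s_{i'}z_h$.

Either way we get a ladder with the same values of $\kappa$ and one more element
filling $I_2$. So the process stops.

\smallskip
{\it Step 3.}
Replace $z_1,\dots,z_h$ by $z_1^+,\dots,z_h^+$. The chain is still increasing.
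The words $(\lt,\lm')$ and $(\lm,\lp)$ do not change. The word $(\lm',\lp)$
becomes $(\lt,\lm)$, and then $\kappa$ increases by one. So all elements remain
aligned.

Links with $d\ge2$ persist, since $s_i$ preserves these windows. A link $z\le z'$
with $d=1$ persists unless $\kappa(z')$ increases. In that case
$u_2(z')=\kappa(z')$ before the change. Also, either $\kappa(z)=\kappa(z')$, or
$\kappa(z)=\kappa(z')-1$ and $Y(z)$ has the word $(\lm,\lp)$. So
$u_2(z)\ge u_2(z')-1$, and the pair was linked with $d=2$ as well.

Finally we check the two ends. The value of $\kappa$ can increase only from a row
congruent to $k+1$, equivalently to $l$, modulo $2$. So the condition on $z_1$
persists if $c_k=\lm$, and the condition on $z_s$ persists if $c_l=\lm'$. If
$c_k=\lt$, then $z_1^+$ supports rows $k$ and $k+1$. If $c_l=\lp$, then
$\kappa(z_s)=l-1$ by Lemma \ref{sandwich}(2). When $h<s$, we keep the old support
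of row $l$. When $h=s$, the word of $Y(z_s)$ is $(\lm,\lp)$, and $z_s^+$ supports
row $l$. We have obtained a scaffold in $[y^+,x^+]$.
\end{proof}

\begin{lemma}\label{bridge lemma}
A bridged block whose center $T$ lies in no $i$-site is stable.
\end{lemma}
\begin{proof}
Let $z\le z'$ be the bridge. We have $\varphi_i=\epsilon_i=0$, so we need a
scaffold in $[z^+,z'^+]$. We may assume $z=z^-$. If both ends have centers, then
$V$ has a symmetry exchanging the ends. So we may assume that $T$ is at end $n$,
with subscript $t\ge1$.

The reflection $s_i$ preserves the set of letters above $T$ and does not move
$T$. So $z^+\le z'^+$ satisfies (B1) and (B3). It also satisfies (B2), provided
that $z\le z'$ does so for a window preserved by $s_i$.

Choose $d$ minimal in (B2). Let $v=(n-d+1)_t$ and $\bar v=\overline{n-d+1}_t$ be
the outermost letters of $I_d$, and put $u=u_d(z)$. We claim that
\begin{equation}\label{minimal}
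v\in J(z),\quad\bar v\in J(z'),\quad
\text{and $u_d(z')=u+1$ if $T$ is a pair.}
\end{equation}
Let $T$ be a zero letter. If $\bar v\in J(z)$ or $v\in J(z')$, then by Lemma
\ref{sign}(2) the two walls have this letter in the same row. Then $d>1$ by (B1),
and $d-1$ satisfies (B2), a contradiction. Let $T$ be a pair. Then $d\ge2$, and
$u_{d-1}$ equals $u_d+1$ or $u_d$ according as $\bar v$ or $v$ is present.
Minimality means $u_{d-1}(z')\ge u_{d-1}(z)+2$, which gives \eqref{minimal}.

We may assume that $s_i$ does not preserve $I_d$. Then $i=n-d$, or else the type
is $D^{(1)}_n$, $d=n-1$ and $i=0$. The symmetry of $V$ exchanging the colors $0$
and $1$ reduces the second case to the first. Since $z=z^-$, Lemma \ref{sign}(1)
gives $s_iv\in J(z)$. If $d=n$, then $1_t$ and $\bar1_{t-1}$ lie in $J(z)$, against
\eqref{opposite}. (In the mirror argument the letters are $\bar1_t$ and
$1_{t+1}$.) So $d<n$. The set
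$$
I=I_d\cup\{s_iv,s_i\bar v\}=\{a_t,\bar a_t\mid a\ge n-d\}
$$
is preserved by $s_i$. The $d+1$ letters of $J(z)\cap I$ occupy rows
$u,\dots,u+d$ of $Y(z)$; if $s_iv\in G$, this uses Lemma \ref{sites}(1).

If $T$ is a zero letter, then $E_{u+d}(z')\ge s_iv$ lies below $I_d$, so it
equals $s_iv$. Thus (B2) holds for $I=I_{d+1}$, and we are done.

Let $T$ be a pair. The letters of $J(z')\cap I_d$ occupy rows $u+1,\dots,u+d$.
There are three cases.

\smallskip
(a) Suppose $s_i\bar v\in J(z')$. Then $s_i$ preserves both $J(z)\cap I$ and
$J(z')\cap I$. So $z^+\le z'^+$ satisfies (B2) for $I_d$.

\smallskip
(b) Suppose $s_iv\in J(z')$. If $I$ is a window, then (B2) holds for it. Otherwise
the type is $D^{(1)}_n$ and $d=n-1$. Then $J(z')$ has $n$ letters with subscript
$t$, while $N_t(z)=u+d$ and $N_t(z')=u+d+1$. This contradicts Lemma \ref{parity}.
(The mirror case leads to the same contradiction: both sets have $n$ letters with
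subscript $t$, and their rows differ by one.)

\smallskip
(c) Suppose that $J(z')$ contains neither letter. The finite group
$W'=\langle s_{n-d},\dots,s_n\rangle$ acts on $I$ by signed permutations with an
even number of sign changes. It preserves the set of letters outside $I$ and
above $T$. So for each element of $W'z$, the letters in $I$ occupy rows
$u,\dots,u+d$, and the number of barred ones has a fixed parity. Hence the letter
in $T$ is determined by the parity of its row. That is, every element of $W'z$
is aligned with the alternating sequence of (B3).

Let $z_0$ and $z_0'$ be the minimal elements of $W'z$ and $W'z'$, and write
$z'=wz_0'$ with $w\in W'$. (The mirror argument uses the maximal elements.) There
is an element $z''\in W'z$ with
\begin{equation}\label{between}
z\le z''\le z'\quad\text{and}\quad wz_0\le z''.
\end{equation}
This holds for any $z\le z'$, by the usual lifting argument. If $w=1$, take
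$z''=z$. Otherwise choose a simple reflection $s$ with $sw<w$. Induction on the
length of $w$, applied to $\min(z,sz)\le sz'$, gives an element $z_1$. Then
$z''=\max(z_1,sz_1)$ satisfies \eqref{between}, by \eqref{lifting}.

By Lemma \ref{sign}(1), the sets $J(z_0')\cap I$ and $J(z_0)\cap I$ are closed
downwards in $I$. They have $d$ and $d+1$ elements. So the first is
$\{(n-d)_t,\dots,(n-1)_t\}$, and it is contained in the second. Applying $w$, we
see that $J(wz_0)\cap I$ consists of $J(z')\cap I$ and one of $s_iv$, $s_i\bar v$.

The extra letter is not $s_iv$. For then $Y(wz_0)$ would have the same letter of
$T$ as $Y(z')$, one row earlier, although both elements are aligned. So it is
$s_i\bar v$, and $Y(wz_0)$ agrees with $Y(z')$ in rows $u+1,\dots,u+d$. By
\eqref{between} and Lemma \ref{sign}(2), so does $Y(z'')$. As $E_u(z'')$ lies in
$I$ and above $\bar v$, it equals $s_i\bar v$. Thus $z\le z''$ is a bridge for the
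same block, and case (a) applies to it. Since $z''^+\le z'^+$, we are done.
\end{proof}

In type $B^{(1)}_n$ one end is short and the other is forked. The case $d=n$ is
then not excluded by \eqref{opposite}, because $s_0(1_t)=\bar2_{t-1}$. This is why
we omit that type.

\begin{prop}\label{stable}
For every $i$ and every scaffold of $b$, the whole of $b$ is stable.
\end{prop}
\begin{proof}
A center lies in one $i$-site or meets none. So each factor is a finite
concatenation of the following segments: its tail, its words in the remaining
$i$-sites, supported rows outside all $i$-sites, and bridged blocks outside all
$i$-sites. These are stable by Lemmas \ref{easy}--\ref{bridge lemma}. Now apply
Lemma \ref{concat}.
\end{proof}

\section{Tensor products and Demazure crystals}

Let $\Lambda$ be a dominant weight with stabilizer $W_\Lambda$, and let
$b_{y\Lambda}\in B(\Lambda)$ be the element of weight $y\Lambda$. By \cite{K},
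the Demazure crystals satisfy $B_1(\Lambda)=\{b_\Lambda\}$ and
\begin{equation}\label{Demazure}
B_x(\Lambda)=\bigcup_{k\ge0}\f_i^kB_{s_ix}(\Lambda)\setminus\{0\}
\qquad\text{if $s_ix<x$.}
\end{equation}
Their union is $B(\Lambda)$. The opposite Demazure crystal $B^y(\Lambda)$ indexes
the global basis of the $U_v^-(\mathfrak g)$-submodule generated by the extremal
vector of weight $y\Lambda$. For $y$ minimal in $yW_\Lambda$ and
$b\in B(\Lambda)$, we have
\begin{equation}\label{known}
b_{y\Lambda}\in B_x(\Lambda)\iff y\le x,\qquad
b\in B^y(\Lambda)\iff b\otimes b_{y\Lambda}\in B(2\Lambda).
\end{equation}
The first equivalence is in \cite{K}. In the second, both sides say that the
final direction of the path of $b$ is at least $y$. For the left side this is the
theorem of Kashiwara and Sagaki \cite[Theorem 6.23]{AKT}, valid for every dominant
weight. For the right side it is \cite[Theorem 10.1]{L}. We use \eqref{known}
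only in part (3) below.

\begin{thm}\label{main}
Let $\mathfrak g$ be of type $A^{(1)}_{e-1}$, $C^{(1)}_n$, $D^{(1)}_n$,
$A^{(2)}_{2n-1}$, $A^{(2)}_{2n}$ or $D^{(2)}_{n+1}$. Let
$\Lambda^{(1)},\dots,\Lambda^{(r)}$ be any sequence of dominant weights of level
one, with sum $\Lambda$. Let $b=b^{(1)}\otimes\cdots\otimes b^{(r)}$, where
$b^{(j)}$ is a wall for $\Lambda^{(j)}$.
\begin{itemize}
\item[(1)] $b\in B(\Lambda)$ if and only if $b$ has a scaffold.
\item[(2)] For $x\in W$, we have $b\in B_x(\Lambda)$ if and only if $b$ has a
scaffold whose elements are all $\le x$.
\item[(3)] For $y$ minimal in $yW_\Lambda$, we have $b\in B^y(\Lambda)$ if and
only if $b$ has a scaffold whose elements are all $\ge y$.
\end{itemize}
\end{thm}
\begin{proof}
Let $S_x$ be the set of tensor products of walls having a scaffold in $[1,x]$. The
two elements of a bridge are distinct, and $E_k(1)=g_k$. So $S_1=\{b_\Lambda\}$.

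Let $s_ix<x$. By Proposition \ref{stable}, (F2) and (E2), the set $S_x\cup\{0\}$
is closed under $\f_i$ and $\e_i$. By (E1), an element of $S_x$ killed by $\e_i$
lies in $S_{s_ix}$. As $S_{s_ix}\subset S_x$, the sets $S_x$ satisfy the recursion
\eqref{Demazure}. This proves (2). Taking the union over $x$ gives (1).

For (3), note that $b_{y\Lambda}$ is the tensor product of the walls $Y(y)$, and
that it has the constant scaffold $y$. Suppose that $b$ has a scaffold with all
elements $\ge y$. Then $b$ and $b\otimes b_{y\Lambda}$ both have scaffolds, so
$b\in B^y(\Lambda)$ by (1) and \eqref{known}.

Conversely, let $b\in B^y(\Lambda)$. Then $b\otimes b_{y\Lambda}$ has a scaffold.
Let $x$ be the greatest element attached to the rows of $b_{y\Lambda}$. By (2) and
\eqref{known}, $y\le x$. The elements attached to the rows of $b$ are all $\ge x$.
\end{proof}

We need not assume that the walls are restricted or reduced, since this follows
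from the existence of a scaffold.

The criterion is a finite one. Let $N$ be the height of $\Lambda-\wt(b)$, that
is, the total number of boxes. If $b\in B(\Lambda)$, then $N$ applications of (F2)
give a scaffold whose elements have length at most $N$.

In the types without a fork, we can also remove the Bruhat order from the
statement. Write $Y(z)\subset Y(z')$ if $E_k(z)\le E_k(z')$ for all $k$.

\begin{prop}\label{inclusion}
In types $A^{(1)}_{e-1}$, $C^{(1)}_n$, $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$, Theorem
\ref{main}(1) remains true if $z\le z'$ is replaced, in the definition of a
scaffold, by the condition that $Y(z)\subset Y(z')$ for each of the weights
$\Lambda^{(1)},\dots,\Lambda^{(r)}$.
\end{prop}
\begin{proof}
By Lemma \ref{sign}(2), the new condition is weaker. Conversely, the walls $Y(z)$
depend only on $zW_\Lambda$, so we may take each element minimal in its coset. By
Deodhar's theorem \cite[Theorem 2.6.1]{BB}, it is then enough to prove the
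following for one weight $\Lambda_\gamma$: if $z$ and $z'$ are minimal modulo
$W_{\Lambda_\gamma}$ and $Y(z)\subset Y(z')$, then $z\le z'$. This is known; see
\cite[Proposition 4.4]{AKT} and \cite{HJ}. We recall the argument.

The case $z'=1$ is clear, so let $s_iz'<z'$. By induction and \eqref{lifting}, it
suffices to show $Y(z^-)\subset Y(z'^-)$. We have $Y(z^-)\subset Y(z')$. So if the
inclusion fails in row $k$, then $E_k(z^-)=E_k(z')$ is a letter $v>s_iv$, and
$s_iv\notin J(z')$. By Lemma \ref{sign}(1), $s_iv\in J(z^-)$. Hence the string of
$v$ has two letters and $E_{k+1}(z^-)=s_iv$. This forces $E_{k+1}(z')=s_iv$, a
contradiction.
\end{proof}

\section{Kleshchev multipartitions}

In the partition types, write $z\emptyset_\gamma$ for the partition $Y(z)$ in
$B(\Lambda_\gamma)$. In type $A^{(1)}_{e-1}$ it is an $e$-core. Theorem
\ref{main} takes the following form.

\begin{cor}\label{Kleshchev}
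In type $A^{(1)}_{e-1}$ or $C^{(1)}_n$, let $\gamma_1,\dots,\gamma_r$ be any
nodes, and let $\lambda^{(1)},\dots,\lambda^{(r)}$ be partitions. Put
$\ell_j=\ell(\lambda^{(j)})+1$. Then
$\lambda^{(1)}\otimes\cdots\otimes\lambda^{(r)}$ lies in
$B(\Lambda_{\gamma_1}+\cdots+\Lambda_{\gamma_r})$ if and only if there is a chain
$$
z_{r,1}\le\cdots\le z_{r,\ell_r}\le z_{r-1,1}\le\cdots\le z_{1,\ell_1}
$$
in $W$ such that, for all $j$ and all $k\le\ell_j$, the $k$th part of
$\lambda^{(j)}$ equals the $k$th part of $z_{j,k}\emptyset_{\gamma_j}$.
\end{cor}
\begin{proof}
There are no bridges, and an element which supports an empty row supports all
later rows of that factor.
\end{proof}

By Ariki's theorem \cite{A}, in type $A^{(1)}_{e-1}$ this condition decides
whether the module $D^{(\lambda^{(r)},\dots,\lambda^{(1)})}$ of the corresponding
cyclotomic Hecke algebra is nonzero.

We explain the relation with \cite{AKT}. Take $r=1$ in type $A^{(1)}_{e-1}$, and
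compare Theorem \ref{main}(2),(3) with the description of Demazure crystals in
\cite{AKT}. We find that $\roof(\lambda)$ is the smallest core at which a scaffold
of $\lambda$ can end, and $\base(\lambda)$ is the largest at which it can begin.
So a scaffold of $\mu\in B(\Lambda_m)$ can be followed by one of
$\lambda\in B(\Lambda_0)$ exactly when the longest $z$ with
$z\emptyset_0=\base(\lambda)$ satisfies $z\emptyset_m\supset\roof(\mu)$. The core
$z\emptyset_m$ is computed in \cite[Proposition 9.3]{AKT}, where it is
$\tau_m(\base(\lambda))$. This gives \cite[Theorem 9.5]{AKT}.

\begin{Ex}\label{ex A}
Let $e=3$. The three rows of $(2,2,1)$ are supported by the cores
$(2)\subset(4,2)\subset(5,3,1)$. The first and the last of these are its base and
its roof.

Let $e=2$ and $(\gamma_1,\gamma_2,\gamma_3)=(0,1,0)$, and consider
$\emptyset\otimes(1)\otimes(2,1)$. The first two factors have the constant
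scaffold $s_1$, and the last two have the constant scaffold $s_1s_0$. A scaffold
of the triple would contain $z\le z'$ with $z\emptyset_0\ne\emptyset$ and
$z'\emptyset_0=\emptyset$, which is impossible. So both adjacent pairs are
Kleshchev, but the triple is not.
\end{Ex}

Finally, consider type $A^{(2)}_{2n}$ and put $p=2n+1$. In our numbering the level
one weight is $\Lambda_n$. Replace each letter by its height above $G$. The walls
become the {\bf $p$-strict partitions}, in which only multiples of $p$ may be
repeated. The extremal walls become the {\bf $p$-bar cores}. These are the strict
partitions in which no part and no sum of two parts is divisible by $p$, and in
which $a-p$ is a part whenever $a>p$ is. Proposition \ref{inclusion} gives the
following statement about Young diagrams.

\begin{cor}\label{spin}
Let $\lambda^{(1)},\dots,\lambda^{(r)}$ be $p$-strict partitions. Their tensor
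product lies in $B(r\Lambda_n)$ if and only if all their rows, including the empty
ones, can be produced in reading order while climbing a finite chain of $p$-bar
cores ordered by inclusion. Two moves are allowed.
\begin{itemize}
\item[(i)] At the core $\kappa$, produce a $k$th row of length $\kappa_k$.
\item[(ii)] Let $t\ge1$ and $1\le d\le n$. Suppose that there are $d$ rows in
which both $\kappa$ and $\kappa'\supset\kappa$ have lengths in $[tp-d,tp+d]$. On
passing from $\kappa$ to $\kappa'$, produce a $k$th row of length $tp$ for every
$k$ with $\kappa_k<tp<\kappa'_k$.
\end{itemize}
\end{cor}

By \cite{BK}, these tuples label the simple supermodules of the cyclotomic
Hecke-Clifford superalgebras attached to the weight $r\Lambda_n$.

\begin{Ex}
Let $p=5$. Then $(5,5,2,1)\otimes(4,3)$ lies in $B(2\Lambda_2)$. Indeed, the core
$(4,3)$ supports the second factor. The pair $(4,3)\subset(7,6,2,1)$ is a bridge
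for the rows $5,5$, with $t=1$ and $d=2$, and $(7,6,2,1)$ supports the remaining
rows.

On the other hand, $(5,5,2,1)\otimes(5,1)$ does not lie in $B(2\Lambda_2)$. A
scaffold of $(5,1)$ ends at a core with first part at least $6$, while a scaffold
of $(5,5,2,1)$ begins at a core with first part at most $4$.
\end{Ex}

\end{document}
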